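\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title[A short proof of the weak observability test]{A Short Proof of the Weak Observability Test for Systems with Skew-Adjoint Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Triki showed that a first order system with a skew-adjoint generator satisfies a weak observability inequality exactly when its observation operator is spectrally coercive. We give a short proof of their theorem. Spectral coercivity implies a resolvent inequality with constant coefficients and one extra term, which is conserved by the flow. Integrating this inequality by Plancherel's theorem gives the observability estimate, with explicit constants and a shorter observation time. The converse follows from a scalar inequality.
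\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Throughout, $X$ and $Y$ are complex Hilbert spaces, and $A$ is a self-adjoint operator in $X$ with compact resolvent whose smallest eigenvalue $\lambda_1$ is positive. For $\beta\geq0$ we write $X_\beta=D(A^{\beta/2})$, normed by $\|A^{\beta/2}\cdot\|_X$. We are given an observation operator $C\in\mathcal L(X_2,Y)$, and we fix $K>0$ such that
\begin{equation}\label{K}
\|Cu\|_Y\leq K\|Au\|_X,\qquad u\in X_2.
\end{equation}
The question is how stably the output $y$ of the system
\begin{equation}\label{system}
\dot z(t)=iAz(t),\qquad z(0)=z_0,\qquad y(t)=Cz(t),
\end{equation}
recorded for $0<t<T$, determines $z_0$. The state is $z(t)=e^{itA}z_0$. If $z_0\in X_2$, then $z\in C(\R;X_2)\cap C^1(\R;X)$, and both $\|z(t)\|_X$ and $\|A^{1/2}z(t)\|_X$ are constant. As in \cite{AT}, $C$ is assumed admissible: for each $T>0$ there is $C_T>0$ with
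\begin{equation}\label{adm}
\int_0^T\|Cz(t)\|_Y^2\,dt\leq C_T\|z_0\|_X^2,\qquad z_0\in X_2.
\end{equation}

The frequency of $u\in X_2\setminus\{0\}$ is the Rayleigh quotient
\[
\lambda(u)=\frac{\langle Au,u\rangle_X}{\|u\|_X^2}=\frac{\|A^{1/2}u\|_X^2}{\|u\|_X^2}.
\]
We denote by $\cc$ the class of continuous decreasing functions from $[0,\infty)$ to $(0,\infty)$. Monotonicity is meant in the wide sense, so positive constants belong to $\cc$.

\begin{definition}[\cite{AT}]\label{defobs}
We call \eqref{system} \emph{weakly observable in time} $T>0$ when, for some $p\in\cc$,
\begin{equation}\label{wobs}
p(\lambda(z_0))\|z_0\|_X^2\leq\int_0^T\|Cz(t)\|_Y^2\,dt,\qquad z_0\in X_2\setminus\{0\}.
\end{equation}
\end{definition}

A constant $p$ corresponds to exact observability. Frequency domain tests for that case are due to Russell and Weiss \cite{RW}, Zhou and Yamamoto \cite{ZY}, Burq and Zworski \cite{BZ}, and Miller \cite{Mi1}; see also \cite{RTTT,Mi2}. The method of \cite{BZ,Mi1} applies a resolvent inequality to the Fourier transform $\widehat x(\tau)$ of a truncated solution $x=\chi z$, and then integrates in $\tau$. Ammari and Triki \cite{AT} found the corresponding test for weak observability, which they call spectral coercivity. Charaf and Triki \cite{CT} recently extended it to abstract wave equations.

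The difficulty in \cite{AT} is that the coefficients of the resolvent inequality depend on the frequency $\lambda(\widehat x(\tau))$. The proof there bounds this frequency for every $\tau$ by splitting eigenfunction expansions \cite[Theorem 3.2]{AT}. This requires a special cutoff whose Fourier transform has matching upper and lower bounds. Since the resulting bound grows with $|\tau|$, the integral must also be truncated and its tail estimated \cite[Lemma 3.1]{AT}.

Our purpose is to remove these three steps. We freeze the coefficients at a level $L$, and pay for the vectors of frequency above $L$ with the term $L^{-1}\|A^{1/2}u\|_X^2$. Because the flow conserves this term, its integral can be computed exactly. This is the new point of the proof. The Fourier computation is that of \cite{BZ} and \cite[Section 5]{Mi1}, with the sine cutoff of \cite[Section 6.6]{TW}. Remainders in a stronger norm with a free parameter are familiar from approximate observability; see for example \cite{LL}.

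Section \ref{sec2} states the results. Section \ref{sec3} contains the whole proof of the equivalence established in \cite{AT}. Section \ref{sec4} is a complement, showing that the observation time can be prescribed independently of the initial state.

\section{Main results}\label{sec2}

\begin{definition}[\cite{AT}]\label{defcoer}
Let $\eps,\psi\in\cc$. We call $C$ \emph{spectrally coercive} with the pair $(\eps,\psi)$ when, for every $u\in X_2\setminus\{0\}$,
\begin{equation}\label{coer}
\frac{\|Au\|_X^2}{\|u\|_X^2}-\lambda^2(u)<\eps(\lambda(u))
\quad\Longrightarrow\quad
\|Cu\|_Y^2\geq\psi(\lambda(u))\|u\|_X^2 .
\end{equation}
\end{definition}

This property is preserved when $\eps$ is replaced by $\min(\eps,1)$, so one can always normalize the pair by $\eps\leq1$.

\begin{remark}
Since $(A-\lambda(u))u$ is orthogonal to $u$, we have
\begin{equation}\label{pyth}
\|(A-\tau)u\|_X^2=\|(A-\lambda(u))u\|_X^2+(\tau-\lambda(u))^2\|u\|_X^2,\qquad\tau\in\R.
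\end{equation}
Taking $\tau=0$ shows that the premise of \eqref{coer} reads $\|(A-\lambda(u))u\|_X^2<\eps(\lambda(u))\|u\|_X^2$.
\end{remark}

The following is \cite[Theorem 2.1]{AT}, with numerical values for the constants.

\begin{theorem}\label{main}
Let $\theta_0=4$, $\theta_1=2\pi$ and $\theta_2=\pi/2$. For $\eps\in\cc$ and $\lambda\geq0$, the equation
\begin{equation}\label{time}
T\,\eps\Big(\theta_0\Big(\frac1T+\lambda\Big)\Big)=\theta_1
\end{equation}
has exactly one solution $T(\lambda)>0$, which is continuous and increasing in $\lambda$. Moreover, assertions {\rm(1)} and {\rm(2)} below are equivalent.
\begin{itemize}
\item[(1)] $C$ is spectrally coercive with some pair $(\eps,\psi)$.
\item[(2)] There are $\eps,\psi\in\cc$ such that, for all $z_0\in X_2\setminus\{0\}$ and all $T\geq T(\lambda(z_0))$,
\begin{equation}\label{wobst}
\theta_2\,\psi\Big(\theta_0\Big(\frac1T+\lambda(z_0)\Big)\Big)\|z_0\|_X^2\leq\int_0^T\|Cz(t)\|_Y^2\,dt .
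\end{equation}
\end{itemize}
If {\rm(1)} holds with a pair normalized by $\eps\leq1$, then {\rm(2)} holds with that same pair.
\end{theorem}

\begin{remark}
The normalization is not written in \cite{AT}, but no choice of absolute constants works without a bound on $\eps$. Indeed, $C=I$ is spectrally coercive with $\psi=1$ and any constant $\eps=E$. At the time $T=\theta_1/E$, inequality \eqref{wobst} becomes $\theta_2\leq\theta_1/E$, which fails for large $E$. Pairs that are not normalized are covered by \eqref{sharp} and Remark \ref{remsharp}.
\end{remark}

The time in (2) may tend to infinity with $\lambda(z_0)$. This is the sense in which weak observability is proved in \cite{AT}, and a time depending on the frequency is part of the definition in \cite{CT}. The equivalence is also true in the literal sense of Definition \ref{defobs}, although the function $p$ we obtain is then not explicit.

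\begin{theorem}\label{fixed}
For any $T>0$, the system \eqref{system} is weakly observable in time $T$ if and only if $C$ is spectrally coercive.
\end{theorem}

\section{Proof of the main Theorem \ref{main}}\label{sec3}

We begin with the resolvent inequality.

\begin{lemma}\label{hautus}
If $C$ is spectrally coercive with $(\eps,\psi)$, then for all $L>0$, $\tau\in\R$ and $u\in X_2$,
\begin{equation}\label{res}
\|u\|_X^2\leq\frac{\|A^{1/2}u\|_X^2}{L}+\frac{\|(A-\tau)u\|_X^2}{\eps(L)}+\frac{\|Cu\|_Y^2}{\psi(L)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that each of the first two terms on the right is less than $\|u\|_X^2$. Then $u\neq0$ and $\lambda(u)<L$, and by \eqref{pyth}
\[
\|(A-\lambda(u))u\|_X^2\leq\|(A-\tau)u\|_X^2<\eps(L)\|u\|_X^2\leq\eps(\lambda(u))\|u\|_X^2 .
\]
Hence \eqref{coer} gives $\|Cu\|_Y^2\geq\psi(\lambda(u))\|u\|_X^2\geq\psi(L)\|u\|_X^2$.
\end{proof}

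\begin{proof}[Proof of Theorem \ref{main}]
\emph{The time $T(\lambda)$.} Call $g(T,\lambda)$ the left side of \eqref{time}. It is continuous, and decreasing in $\lambda$. As a function of $T>0$ it is the product of $T$ and a positive increasing function, so it increases strictly from $0$ to $\infty$. Thus $T(\lambda)$ exists, is unique, and increases with $\lambda$ (strictly, if $\eps$ decreases strictly). It is continuous because, for $0<a<b$, the condition $a<T(\lambda)<b$ is the open condition $g(a,\lambda)<\theta_1<g(b,\lambda)$.

By homogeneity we take $z_0\in X_2$ with $\|z_0\|_X=1$ from now on, and we write $\lambda_0=\lambda(z_0)$.

\medskip
\noindent\emph{{\rm(1)} implies {\rm(2)}.} Given $T>0$, let $\chi(t)=\sin(\pi t/T)$ on $[0,T]$ and $\chi=0$ elsewhere. Put $x=\chi z$ and
\[
\widehat x(\tau)=\frac1{\sqrt{2\pi}}\int_0^Te^{-i\tau t}x(t)\,dt .
\]
The integral converges in $X_2$, so it commutes with $A^{1/2}$, $A$ and $C$. Since $\dot x-iAx=\dot\chi z$ on $(0,T)$ and $x(0)=x(T)=0$, integration by parts gives $i(\tau-A)\widehat x(\tau)=\widehat{\dot\chi z}(\tau)$. For all $t$ we have $\|z(t)\|_X=1$ and $\|A^{1/2}z(t)\|_X^2=\lambda_0$. Plancherel's theorem therefore yields
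\begin{align*}
\int_\R\|\widehat x\|_X^2\,d\tau&=\frac T2, &
\int_\R\|A^{1/2}\widehat x\|_X^2\,d\tau&=\frac T2\,\lambda_0,\\
\int_\R\|(A-\tau)\widehat x\|_X^2\,d\tau&=\frac T2\,\frac{\pi^2}{T^2}, &
\int_\R\|C\widehat x\|_Y^2\,d\tau&\leq\int_0^T\|Cz(t)\|_Y^2\,dt .
\end{align*}
Apply \eqref{res} with $u=\widehat x(\tau)$ and $L=4\lambda_0$, and integrate over $\tau\in\R$:
\[
\frac T2\Big(1-\frac14-\frac{\pi^2}{T^2\eps(4\lambda_0)}\Big)\leq\frac1{\psi(4\lambda_0)}\int_0^T\|Cz(t)\|_Y^2\,dt .
\]
In particular,
\begin{equation}\label{sharp}
\frac T4\,\psi(4\lambda_0)\leq\int_0^T\|Cz(t)\|_Y^2\,dt
\qquad\text{whenever}\quad T^2\eps(4\lambda_0)\geq4\pi^2 .
\end{equation}
Now let $\eps\leq1$ and $T\geq T(\lambda_0)$. Then $T\geq T\eps(4\lambda_0)\geq g(T,\lambda_0)\geq2\pi$, so \eqref{sharp} applies. It implies \eqref{wobst}, because $T/4\geq\theta_2$ and $\psi$ is decreasing.

\medskip
\noindent\emph{{\rm(2)} implies {\rm(1)}.} Define $p\in\cc$ by $p(\lambda)=\theta_2\psi\big(\theta_0(1/T(0)+\lambda)\big)$. As $T(\lambda_0)\geq T(0)$, assertion (2) gives
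\begin{equation}\label{lower}
p(\lambda_0)\leq\int_0^{T(\lambda_0)}\|Cz(t)\|_Y^2\,dt .
\end{equation}
As in \cite{Mi1,AT}, we compare $z(t)$ with $e^{it\lambda_0}z_0$. For $s,t\geq0$,
\[
s\,|e^{its}-e^{it\lambda_0}|\leq\big(|s-\lambda_0|+\lambda_0\big)|e^{its}-e^{it\lambda_0}|\leq(2+\lambda_0t)\,|s-\lambda_0| .
\]
By the spectral theorem and \eqref{K}, it follows that
\begin{equation}\label{upper}
\|Cz(t)\|_Y\leq\|Cz_0\|_Y+K(2+\lambda_0t)\|(A-\lambda_0)z_0\|_X .
\end{equation}
Since $T(\cdot)$ is positive, continuous and increasing, the functions
\[
\widetilde\psi(\lambda)=\frac{p(\lambda)}{4T(\lambda)},\qquad
\widetilde\eps(\lambda)=\frac{\widetilde\psi(\lambda)}{K^2(2+\lambda T(\lambda))^2}
\]
belong to $\cc$. Insert \eqref{upper} in \eqref{lower}, use $(a+b)^2\leq2a^2+2b^2$, and divide by $2T(\lambda_0)$:
\[
2\widetilde\psi(\lambda_0)\leq\|Cz_0\|_Y^2+\frac{\widetilde\psi(\lambda_0)}{\widetilde\eps(\lambda_0)}\,\|(A-\lambda_0)z_0\|_X^2 .
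\]
So $\|(A-\lambda_0)z_0\|_X^2\leq\widetilde\eps(\lambda_0)$ forces $\|Cz_0\|_Y^2\geq\widetilde\psi(\lambda_0)$, and $C$ is spectrally coercive with $(\widetilde\eps,\widetilde\psi)$.
\end{proof}

\begin{remark}\label{remsharp}
Estimate \eqref{sharp} needs no normalization. It requires a time of order $\eps^{-1/2}$, where \eqref{time} requires one of order $\eps^{-1}$. It also gives (2) for an arbitrary coercivity pair, with $\theta_0=4$, $\theta_1=2\pi\sqrt E$ and $\theta_2=\pi/(2\sqrt E)$, where $E=\eps(0)$. Indeed, $T\geq T(\lambda_0)$ then implies
\[
T\sqrt E\geq T\sqrt{\eps(4\lambda_0)}\geq T\eps(4\lambda_0)/\sqrt E\geq2\pi .
\]
\end{remark}

\begin{remark}
The proof uses neither admissibility nor compactness of the resolvent. Admissibility gives another choice of $\widetilde\eps$, of the kind obtained in \cite{AT}. By \cite[Lemma 5.2]{Mi1} and \eqref{adm},
\[
\int_0^T\|Cz(t)\|_Y^2\,dt\leq2T\|Cz_0\|_Y^2+T^2C_T\|(A-\lambda_0)z_0\|_X^2 ,
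\]
and one may take $C_T=(1+T)C_1$. Using this in place of \eqref{upper} gives $\widetilde\eps(\lambda)=2\widetilde\psi(\lambda)/(T(\lambda)C_{T(\lambda)})$, which is constant when $\eps$ and $\psi$ are.
\end{remark}

\begin{remark}
In \cite[Theorem 2.2]{CT} the operator $A$ is invertible but indefinite, and $\eps$, $\psi$ and $T(\cdot)$ are evaluated using $\mu(u)=\||A|^{1/2}u\|_X^2/\|u\|_X^2$. The proof above gives that theorem too, with the same normalization. In the direct part, replace $A^{1/2}$ by $|A|^{1/2}$ and take $L=4\mu(z_0)$. In the converse, replace $2+\lambda_0t$ by $2+\mu(z_0)t$, using $|\lambda_0|\leq\mu(z_0)$.
\end{remark}

\section{Weak observability in a prescribed time}\label{sec4}

We deduce Theorem \ref{fixed} from Theorem \ref{main} by two classical devices. One is the holomorphy in time that comes from a positive generator, as used for instance in \cite{He}. The other is the passage from uniqueness to stability by compactness.

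\begin{proof}[Proof of Theorem \ref{fixed}]
Inequality \eqref{wobs} is \eqref{lower} with a constant function $T(\cdot)$. The argument following \eqref{lower} shows that it implies spectral coercivity.

Conversely, let $C$ be spectrally coercive. By \eqref{adm}, the map $z_0\mapsto Cz$ extends to a bounded operator $\Psi:X\to L^2(0,T;Y)$. We first show that $\Psi$ is injective. For $u\in X$ and $0<h<T/2$, put $u_h=h^{-1}\int_0^he^{isA}u\,ds$. The map $u\mapsto u_h$ is bounded from $X$ to $X_2$, since $ihAu_h=e^{ihA}u-u$. Hence the identity
\[
Ce^{itA}u_h=\frac1h\int_t^{t+h}(\Psi u)(s)\,ds,\qquad0\leq t\leq T/2,
\]
extends by density from $u\in X_2$ to $u\in X$.

Suppose that $\Psi u=0$. Then $F(\zeta)=Ce^{i\zeta A}u_h$ vanishes on $[0,T/2]$. As $A$ is positive, the eigenfunction expansion of $e^{i\zeta A}u_h$ converges in $X_2$ uniformly for $\operatorname{Im}\zeta\geq0$. So $F$ is continuous on this half-plane and holomorphic in its interior. The Schwarz reflection principle and the identity theorem, applied to $\langle F,v\rangle_Y$ for each $v\in Y$, give $F\equiv0$. The state $u_h\in X_2$ thus has zero output at all times, and $u_h=0$ by Theorem \ref{main}. Letting $h\to0$ gives $u=0$.

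For $\lambda\geq0$, consider the nonempty set
\[
S_\lambda=\{u\in X_1:\ \|u\|_X=1,\ \|A^{1/2}u\|_X^2\leq\lambda_1+\lambda\}.
\]
It is closed in $X$ by Fatou's lemma, hence compact because $X_1$ embeds compactly in $X$. Therefore $m(\lambda)=\min_{u\in S_\lambda}\|\Psi u\|_{L^2(0,T;Y)}^2$ is positive, and it decreases with $\lambda$. The function $p(\lambda)=\int_\lambda^{\lambda+1}m(s)\,ds$ belongs to $\cc$ and satisfies $p\leq m$. Since $z_0/\|z_0\|_X\in S_{\lambda(z_0)}$ for every $z_0\in X_2\setminus\{0\}$, inequality \eqref{wobs} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} K. Ammari and F. Triki, \emph{On weak observability for evolution systems with skew-adjoint generators}, arXiv:1812.07791 (2018). Statement numbers refer to this version.

\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.

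\bibitem{CT} N. Charaf and F. Triki, \emph{Weak observability characterization for abstract wave equations}, arXiv:2607.11202 (2026).

\bibitem{He} G. C. Hegerfeldt, \emph{Causality problems for Fermi's two-atom system}, Phys. Rev. Lett. 72 (1994), 596--599.

\bibitem{LL} C. Laurent and M. L\'eautaud, \emph{Logarithmic decay for damped hypoelliptic wave and Schr\"odinger equations}, arXiv:2006.05122 (2020).

\bibitem{Mi1} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. 218 (2005), 425--444.

\bibitem{Mi2} L. Miller, \emph{Resolvent conditions for the control of unitary groups and their approximations}, J. Spectr. Theory 2 (2012), 1--55.

\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum and M. Tucsnak, \emph{A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator}, J. Funct. Anal. 226 (2005), 193--229.

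\bibitem{RW} D. L. Russell and G. Weiss, \emph{A general necessary condition for exact observability}, SIAM J. Control Optim. 32 (1994), 1--23.

\bibitem{TW} M. Tucsnak and G. Weiss, \emph{Observation and Control for Operator Semigroups}, Birkh\"auser, Basel, 2009.

\bibitem{ZY} Q. Zhou and M. Yamamoto, \emph{Hautus condition on the exact controllability of conservative systems}, Internat. J. Control 67 (1997), 371--379.

\end{thebibliography}

\end{document}
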